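\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}
\newtheorem{ass}[prop]{Assumption}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\emov}{\epsilon_{\mathrm{m}}}
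\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Rational connectedness and Seshadri constants]{Rational connectedness of Fano varieties with large Seshadri constants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional Fano variety in characteristic $p>0$ is rationally connected if its anticanonical divisor has Seshadri constant greater than $n-1$ at a smooth point. The bound is optimal, and nothing is assumed about $n$, $p$ or the singularities. More generally, on a normal projective variety that is not rationally connected, the moving Seshadri constant of the anticanonical divisor is at most the dimension of the locus swept out by the rational curves through a very general point. We also show that Fano varieties with Seshadri constant at least $n$ are klt in characteristic $2$, where they need not be globally $F$-regular.
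\end{abstract}

\maketitle

\section{Introduction}

Following Demailly \cite{Dem}, one can measure the positivity of a divisor at a point by the number of jets that its multiples generate there.

\begin{defn}
Let $L$ be a $\bQ$-divisor on a normal projective variety $X$ and $x\in X$ a smooth point. The \emph{moving Seshadri constant} $\emov(L,x)$ is the supremum of the ratios $a/m$ such that $mL$ is integral and
\[
H^0(X,\cO_X(mL))\rightarrow \cO_X(mL)\otimes\cO_X/\mathfrak{m}_x^{a+1}
\]
is surjective (it is $0$ if there are none). We put $\emov(L)=\sup_x\emov(L,x)$. For ample $L$, the number $\emov(L,x)$ is the \emph{Seshadri constant} $\epsilon(L,x)=\inf_{C\ni x}(L\cdot C)/\mult_xC$.
\end{defn}

We call $X$ Fano if $-K_X$ is $\bQ$-Cartier and ample. Over $\bC$, Bauer--Szemberg, Liu--Zhuang and Zhuang found that a large anticanonical Seshadri constant at a single point has strong global consequences.

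\begin{thm}[\cite{BS,LZ,Zh0}] \label{thm:char0}
Let $x$ be a smooth point of an $n$-dimensional complex Fano variety $X$. Then
\begin{enumerate}
\item $X\cong\bP^n$ when $\epsilon(-K_X,x)>n$;
\item $X$ is klt when $\epsilon(-K_X,x)\ge n$;
\item $X$ is rationally connected when $\epsilon(-K_X,x)>n-1$.
\end{enumerate}
\end{thm}

Zhuang \cite{Zhp} predicted that these statements remain true in characteristic $p$, at least apart from some small primes. Improving on a result of Murayama \cite{Mur}, he proved (1) for all $p$. For $p>2$ he classified the varieties in (2) and showed that they are globally $F$-regular, hence klt. This left open statement (2) for $p=2$ and statement (3) for every $p$.

The complex proof of (3) uses the minimal model program and the rational connectedness of terminal Fano varieties. In characteristic $p$ one knows rational \emph{chain} connectedness for smooth Fano varieties \cite{Cam,KMM} and, by recent work of Jovinelly, Lehmann and Riedl \cite{JLR2}, for globally $F$-regular varieties (see \cite{GLP} for earlier results on threefolds). These theorems do not give (3). The varieties in (3) can be worse than log canonical \cite[Theorem 1.8]{Zh0}. Moreover, the usual way of smoothing a chain requires free rational curves, and even a smooth Fano variety may have none \cite{WW}.

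From now on we work over an algebraically closed field $k$ of characteristic $p>0$. Our main result settles both remaining statements, with no prime excluded.

\begin{thm} \label{thm:main}
Let $X$ be a normal projective variety of dimension $n$ with a smooth point $x$, and let $\Delta\ge0$ be a $\bQ$-divisor such that $L=-(K_X+\Delta)$ is ample.
\begin{enumerate}
\item If $\epsilon(L,x)>n-1$, then $X$ is rationally connected: two general points lie on an irreducible rational curve.
\item If $\Delta=0$ and $\epsilon(L,x)\ge n$, then $X$ is klt.
\end{enumerate}
\end{thm}

The bound in (1) is optimal because of cones over elliptic curves. In (2), klt cannot be replaced by globally $F$-regular when $p=2$ (Example \ref{ex:char2}).

Part (1) is one end of an inequality that holds for all values of the Seshadri constant and needs no Fano hypothesis.

\begin{defn}
Let $b(X)$ be the largest integer $b$ for which there are a variety $T$ and a dominant morphism $T\times\bP^1\rightarrow X$ such that the induced map $T\times\bP^1\times\bP^1\rightarrow X\times X$ has image of dimension $\dim X+b$.
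\end{defn}

Thus $b(X)$ is the dimension of the locus swept out by the rational curves through a very general point. It is a birational invariant, and it equals $\dim X$ exactly when $X$ is rationally connected.

\begin{thm} \label{thm:general}
Every normal projective variety $X$ of dimension $n$ satisfies
\[
b(X)\ge\min\{n,\ \emov(-K_X)\}.
\]
\end{thm}

Each of the values $1,\dots,n-1$ occurs with equality (Example \ref{ex:cone}). Our arguments count dimensions and do not detect separability. We do not know whether the varieties in Theorem \ref{thm:main}(1) are always separably rationally connected, or even rational.

Here is the idea of the proof of Theorem \ref{thm:general}. Suppose that $b=b(X)<n$ and that $-K_X\ge rH$, where $r>b$ and $H$ has Seshadri constant at least $1$. Mori's use of Frobenius gives families of maps $f:C\rightarrow X$ of large $H$-degree $d$ with about $rd$ parameters. Let $\phi:X\dashrightarrow\bA^b$ be a very general projection. Prescribing $\phi\circ f$ to order $j$ at a point of $C$ costs about $bj$ parameters. If such a condition is lost in a limit, then rational curves of total degree at least $j$ split off, because no rational curve through a very general point is tangent there to the fiber of $\phi$. As $r>b$, we can afford conditions of total order greater than $d$. Making their supports collide on $C$ should destroy all but one of them, and so split off more degree than there is.

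This fails if the maps become trapped in a one-parameter family of $b$-dimensional subvarieties, as happens for the product of $\bP^b$ with an abelian variety. Proposition \ref{prop:reduction} shows that, after lowering the degree, this is the only way it can fail. Its key input is Lemma \ref{lem:ode}, which shows that the trapped maps satisfy no hidden differential equation. We then degenerate the trapping family and carry out the collision in the limit (Proposition \ref{prop:horizontal}). No resolution of singularities of $X$ and no minimal model program are used.

Section \ref{sec:prelim} sets up the language and a deformation estimate. Section \ref{sec:degen} studies limits of maps with prescribed jets. Theorems \ref{thm:general} and \ref{thm:main}(1) are proved in \S\ref{sec:rc}, and Theorem \ref{thm:main}(2), which is independent of them, in \S\ref{sec:klt}.

\section{Preliminary} \label{sec:prelim}

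\subsection{Notation and conventions} \label{sec:notation}

Our statements are unaffected by enlarging $k$, so we assume that $k$ is uncountable. We count dimensions by means of generic points. Fix an algebraically closed field $\Lambda$ of infinite transcendence degree over $k$. Until the end of \S\ref{sec:rc}, the variety $X$ and its birational models are defined over $k$, while points, curves and maps are taken over $\Lambda$. Maps and subvarieties are regarded as points of Hilbert schemes.

A \emph{small field} is an algebraically closed field $K$ with $k\subseteq K\subseteq\Lambda$ that has finite transcendence degree over $k$. For a tuple $a$ of points, $K\gen a$ is the smallest small field containing $K$ over which $a$ is defined. We write $\dim(a/K)$ for its transcendence degree over $K$, and $\dim(a/K,a')$ for $\dim(a/K\gen{a'})$. Thus
\[
\dim(a,a'/K)=\dim(a'/K)+\dim(a/K,a').
\]
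The \emph{$K$-locus} of $a$ is the smallest closed subvariety defined over $K$ that contains $a$. It has dimension $\dim(a/K)$, and $a$ is called a \emph{$K$-generic} point of it. Points $a_1,\dots,a_l$ are \emph{independent} $K$-generic points of $W$ if $(a_1,\dots,a_l)$ is $K$-generic in $W^l$. A point of $X$, or of a birational model of $X$, is called simply \emph{generic} if it is $k$-generic. Any two $K$-generic points of a variety are conjugate under $\mathrm{Aut}(\Lambda/K)$.

The points of the $K$-locus of $a$ are the \emph{specializations} of $a$ over $K$. A specialization of $a$ extends to one of $(a,a')$ whenever $a'$ lies on a proper $K$-scheme. Every specialization $a^0$ of $a$ is realized by an arc: there is a $K$-embedding of $K\gen a$ into the algebraic closure of $\Lambda((s))$ under which $a$ tends to $a^0$. (Take an irreducible curve through $a$ and $a^0$ in the locus.) We replace $\Lambda((s))$ by finite extensions without changing notation.

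We use conservation of number in the following form. Consider a flat projective family of curves over $\Lambda[[s]]$, a closed point $Q$ of its special fiber, and a function $h$ regular at $Q$. If at least $j$ zeros of $h$ on the generic fiber, counted with multiplicity, tend to $Q$, then the intersection number at $Q$ of $h$ with the cycle of the special fiber is at least $j$ (possibly infinite).

\subsection{Rational curves through a generic point}

Let $X$ be a projective variety of dimension $n$ with $b=b(X)\ge1$. Two points are \emph{linked} if they lie on an irreducible rational curve. Then $b$ is the maximum of $\dim(x'/k,x)$ over linked pairs with $x$ generic.

For generic $x$, let $\Sigma(x)$ be the set of $k\gen x$-loci of those points $x'$ that are linked to $x$ and satisfy $\dim(x'/k,x)=b$. Every $V\in\Sigma(x)$ contains $x$. Indeed, a sufficiently generic point of the rational curve through $x$ and $x'$ specializes to both of them, and its locus equals that of $x'$ by the maximality of $b$.

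\begin{lem} \label{lem:phi}
There is a rational map $\phi:X\dashrightarrow\bA^b$ over $k$ with the following property. If $x$ is generic and $V$ is a rational curve through $x$ or a member of $\Sigma(x)$, then $\ker d_x\phi$ meets the tangent cone of $V$ at $x$ only at the origin.
\end{lem}

\begin{proof}
It is enough to treat one generic point $x$. The rational curves through $x$ form countably many families. So they lie in countably many subvarieties of dimension at most $b$ defined over $k\gen x$, and the members of $\Sigma(x)$ are among these. Identify $T_xX$ with $\Lambda^n$ by a separating transcendence basis $z_1,\dots,z_n$ of $k(X)$. For each of the countably many tangent cones, the $b\times n$ matrices whose kernel meets the cone nontrivially form a proper closed subset. Since $k$ is uncountable, some matrix with entries in $k$ avoids all these subsets. Apply it to $(z_1,\dots,z_n)$ to get $\phi$.
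\end{proof}

\begin{lem} \label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(I)] There are distinct generic points $x_0,x_1,x_2$ such that $x_0$ is linked to both $x_1$ and $x_2$, and $x_2$ lies on no member of $\Sigma(x_1)$.
\item[(II)] There is a dominant rational map $\pi:X\dashrightarrow Z$ over $k$, with $Z$ projective of dimension $n-b$, that is constant on every member of $\Sigma(x)$ for generic $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a generic point $x_1$, a member $V\in\Sigma(x_1)$ and a $k\gen{x_1}$-generic point $x_0\in V$. Then take $V'\in\Sigma(x_0)$ and a $k\gen{x_0,x_1}$-generic point $x_2\in V'$. The points $x_0$ and $x_2$ are generic because they specialize to $x_1$. If (I) fails, then $\dim(x_2/k,x_1)\le b$, so $V'$ is the $k\gen{x_1}$-locus of $x_2$. As $V'$ contains $x_0$, it contains $V$, and so $V'=V$.

Hence $\Sigma(x)$ has a single member $V(x)$ for each generic $x$, and $V(x_0)=V(x_1)$. The Hilbert point of $V(x)$ is fixed by $\mathrm{Aut}(\Lambda/k(x))$, so its image under a power of Frobenius is $\pi(x)$ for some rational map $\pi$ over $k$. We have $\pi(x_0)=\pi(x_1)$, so $\pi$ is constant on $V$. Finally, $V$ is defined over $k\gen{\pi(x_0)}\subseteq k\gen{x_1}$, which gives $\dim(x_0/k,\pi(x_0))=b$.
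\end{proof}

\subsection{Deformations of curves}

We will need to deform curves that pass through singular points.

\begin{lem} \label{lem:deform}
Let $X$ be normal and projective of dimension $n$, and let $\pi:X\dashrightarrow Z$ be a rational map to a projective variety. Let $m$ and $mr$ be positive integers such that $|-mK_X|$ separates $mr$-jets at some smooth point. Then there are a birational morphism $\mu:Y\rightarrow X$ from a normal projective variety and an effective Cartier divisor $G$ on $Y$ with the following properties.
\begin{enumerate}
\item $\mu$ is an isomorphism over a smooth open set $U\subseteq X$ whose complement has codimension at least $2$, and $G$ is disjoint from $\mu^{-1}(U)$.
\item On $Y$, the map $\pi$ is a morphism and the moving part $M$ of $|-mK_X|$ is base point free. The divisor $H=\frac1{mr}M$ is nef and big, and $(H\cdot R)\ge\mult_xR$ for every curve $R$ and every generic point $x$.
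\item Let $f:C\rightarrow Y$ be a map from a smooth projective curve of genus $g$ whose image meets $\mu^{-1}(U)$. Then every component of $\Hom(C,Y)$ through $f$ has dimension at least $\deg f^*(rH-G)+n(1-g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the set of smooth points at which $\pi$ and the map given by $|-mK_X|$ are both regular. Take the graph of these maps, blow up the preimage of $X\setminus U$, and normalize. On the resulting variety $Y$, the complement of $\mu^{-1}(U)$ is the support of an effective Cartier divisor $G_0$. Separation of jets is an open condition. So for generic $x$ and any curve $R\ni x$, some member of $|M|$ has multiplicity $mr$ at $x$ and does not contain $R$. This gives (2).

As $-mK_U-M|_U$ is linearly equivalent to an effective divisor, for $N\gg0$ there is a homomorphism
\[
(\Omega_Y^n)^{\otimes m}\otimes\cO_Y(M)\rightarrow\cO_Y(mNG_0)
\]
that is nonzero over $U$. We may choose it to be nonzero at any given point of $U$ outside the fixed part of $|-mK_X|$, which suffices when the image of $f$ is not contained in that fixed part. For $N\gg0$ the $n$-th Fitting ideal of $\Omega_Y$ also contains $\cO_Y(-NG_0)$. Put $\cE=f^*\Omega_Y$. Its torsion has length at most $N\deg f^*G_0$, and its torsion free quotient has degree at most $\deg f^*(NG_0-rH)$.

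By \cite[Theorem I.2.16]{Kol96}, if $f(C)$ meets the smooth locus of $Y$, then every component of $\Hom(C,Y)$ through $f$ has dimension at least
\[
\dim\Hom(\cE,\cO_C)-\dim\mathrm{Ext}^1(\cE,\cO_C)=-\deg\cE+n(1-g).
\]
So $G=2NG_0$ works.
\end{proof}

\begin{rem}
In (3) it is understood, as in the proof, that the image of $f$ is not contained in the fixed part of $|-mK_X|$. We only apply it to maps whose image contains a generic point, for which this is automatic.
\end{rem}

\section{Degenerations of maps} \label{sec:degen}

The following is in force until the end of \S\ref{sec:horizontal}.

\begin{ass} \label{ass:setup}
$Y$ is a normal projective variety of dimension $n$ over $k$ with $1\le b=b(Y)<n$. The $\bQ$-Cartier divisor $H$ on $Y$ is nef, and $(H\cdot R)\ge\mult_xR$ for every curve $R$ and every generic point $x$.
\end{ass}

Fix $\phi$ as in Lemma \ref{lem:phi}, a number $\kappa>b$, and a positive integer $j$ such that
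\[
\kappa_0:=b+\frac{n-b}{j}<\kappa.
\]
Degrees are taken with respect to $H$. In particular, a curve through a generic point has degree at least $1$.

\subsection{Jets and bubbles}

Let $C$ be a smooth projective curve of genus $g\ge2$ over a small field $K_0$, and let $t\in K_0(C)$ be a separating function. A map $f:C\rightarrow Y$ is \emph{admissible} if its image contains a generic point. We put $\deg f=\deg f^*H$.

Let $C^\circ$ be the open set where $t$ is regular and \'etale, and $Y^\circ$ the open set where $\phi$ is regular. For $c\in C^\circ$ with $f(c)\in Y^\circ$, expand $\phi\circ f=\sum_i\alpha_i(t-t(c))^i$ with $\alpha_i\in\Lambda^b$, and set
\[
J_c(f)=(c,f(c),\alpha_1,\dots,\alpha_{j-1})\in\cJ:=C^\circ\times Y^\circ\times\bA^{b(j-1)}.
\]
The fibers of $\cJ\rightarrow C^\circ$ have dimension $w:=n+b(j-1)=\kappa_0j$.

A \emph{degeneration} of $f$ over a small field $K\supseteq K_0$ is a specialization over $K$ of its graph $\Gamma_f$, realized by an arc. The arc gives a rational map $f_s$ from the regular surface $C\times\Spec\Lambda[[s]]$ to $Y$. Resolving it shows that the limit cycle has the form
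\[
\Gamma^0=\Gamma_{f'}+\sum_R\{c_R\}\times R,\qquad \deg f=\deg f'+\sum_R(H\cdot R),
\]
where the $R$ are rational curves, possibly repeated, and that the fibers of $\Gamma^0\rightarrow C$ are connected. We call $f'$ the \emph{main part} and $R$ a \emph{bubble over $c_R$}.

\begin{lem} \label{lem:contact}
Suppose that in a degeneration of $f$ the jet $J_c(f)$ tends to a point $(c^0,x,\alpha^0_1,\dots,\alpha^0_{j-1})\in\cJ$ with $x$ generic. Let $\nu$ be the sum of $\mult_xR$ over the bubbles $R$ over $c^0$. If $\nu<j$, then $f'(c^0)=x$, and $\alpha_i^0$ is the $i$-th coefficient of $\phi\circ f'$ at $c^0$ for all $0<i<j-\nu$.

In particular, if $f'(c^0)\ne x$, then the bubbles over $c^0$ that contain $x$ have total degree at least $j$.
\end{lem}

\begin{proof}
Along the arc, $t(c)$ and the entries of $\alpha_0,\dots,\alpha_{j-1}$ lie in $\Lambda[[s]]$. For a general linear form $\lambda$ on $\Lambda^b$, the function
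\[
h=\lambda\Big(\phi-\sum_{i<j}\alpha_i(t-t(c))^i\Big)
\]
is therefore regular at the point $Q=(c^0,x)$ of the special fiber. It has a zero of order at least $j$ on the graph of $f_s$, and this zero tends to $Q$. So its intersection number with $\Gamma^0$ at $Q$ is at least $j$. By Lemma \ref{lem:phi}, the bubbles contribute exactly $\nu$. Hence $\Gamma_{f'}$ passes through $Q$ and $h$ vanishes on it to order at least $j-\nu$. Since $\lambda$ is general, the first assertion follows. The second follows from Assumption \ref{ass:setup}.
\end{proof}

\begin{rem} \label{rem:local}
This proof is local near $c^0$. It applies equally if $C\times\Spec\Lambda[[s]]$ is replaced by a flat projective family of curves that is smooth at $c^0$, with $t$ a relative \'etale coordinate there.
\end{rem}

The next lemma produces several bubbles at the price of one parameter each. It is a variant of the bend-and-break of Jovinelly, Lehmann and Riedl \cite{JLR1}.

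\begin{lem} \label{lem:force}
Let $K\supseteq K_0$ be a small field and $f$ a map from $C$ to a projective variety over $k$. Let $c_1,\dots,c_N$ be distinct points such that all $c_i$ and $f(c_i)$ are defined over $K$. If $\dim(f/K)\ge N+g$, then $f$ has a degeneration over $K$ in which, for every $i$, some bubble over $c_i$ contains $f(c_i)$.
\end{lem}

\begin{proof}
Embed the target in $\bP^a$ and enlarge $K$ so that $\cL=f^*\cO(1)$ is defined over it. This lowers $\dim(f/K)$ by at most $g$. Now $f$ is a point of the projective space of lines in $H^0(C,\cL)^{a+1}$, and its $K$-locus $B$ has dimension at least $N$. For $\sigma\in B$ the vector $\sigma(c_i)$ lies on the line $f(c_i)$, so $\sigma(c_i)=0$ is a single linear condition on $B$. Choose a point of $B$ satisfying all $N$ conditions and an arc tending to it. The sections defining $f_s$ have an isolated base point at each $c_i$ in the special fiber. So the fiber of $\Gamma^0$ over $c_i$ is a connected curve, and it contains $f(c_i)$.
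\end{proof}

\subsection{Bubbles of degree less than two}

Let $f$ be admissible, $K\supseteq K_0$ a small field, and $c$ a $K\gen f$-generic point of $C$. We denote by
\[
\cV_K(f)\subseteq C\times Y\qquad\text{and}\qquad W_K(f)\subseteq\cJ
\]
the $K$-loci of $(c,f(c))$ and of $J_c(f)$. They contain the graph of $f$ and all jets of $f$ respectively. If $B$ is the $K$-locus of $f$, then both are dominated by $B\times C$ over $C$. Hence their generic fibers over $C$ are geometrically integral.

In characteristic $p$, the locus $W_K(f)$ can be much smaller than $\cV_K(f)$ allows even when $f$ moves in a large family. For instance, a coordinate of $f$ may always be a $p$-th power. The following lemma excludes this.

\begin{lem} \label{lem:ode}
Write $\cV=\cV_K(f)$ and $W=W_K(f)$, and let $V_c\subseteq Y$ be the fiber of $\cV$ over $c$. Assume that $\dim\cV=b+1$. Suppose that there are a degeneration of $f$ over $K$, with admissible main part $f'$, and a $K\gen{f'}$-generic point $(c,x')$ of $\cV$ such that
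\begin{enumerate}
\item $W_K(f')=W$, and
\item the bubbles over $c$ have total degree less than $2$, and one of them contains $x'$.
\end{enumerate}
Then $V_c\in\Sigma(x)$ for $x=f'(c)$, and $W$ is dense in $\cV\times\bA^{b(j-1)}$.
\end{lem}

\begin{proof}
Put $K'=K\gen{f',c}$. By (1), $J_c(f')$ is $K$-generic in $W$. So $(c,x)$ and $(c,x')$ are both $K$-generic in $\cV$, and $x,x'$ are generic points of $Y$. They are distinct, because $\dim(x'/K')=b\ge1$. The fiber of $\Gamma^0$ over $c$ is connected, so $x$ lies on a bubble over $c$. By (2), a single bubble $R$ contains both $x$ and $x'$. It occurs once in $\Gamma^0$, it is smooth at $x$, and no other bubble over $c$ contains $x$. As $x'$ is linked to $x$ and is $K'$-generic in the $b$-dimensional variety $V_c$, we get $V_c\in\Sigma(x)$.

By Lemma \ref{lem:phi}, $d_x\phi(T_xR)$ is spanned by a nonzero vector $\xi\in\Lambda^b$.

\medskip
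\emph{Step 1} ($\lambda(\xi)\neq0$ for every nonzero linear form $\lambda$ over $K'$). Suppose that $\lambda(\xi)=0$. After a linear change over $K'$, write $\phi-\phi(x)=(h_1,\dots,h_b)$ with $h_1=\lambda(\phi-\phi(x))$. By Lemma \ref{lem:phi}, $d_x\phi$ maps the tangent cone of $V_c$ finitely onto $\bA^b$, so this cone contains a direction on which $dh_1\ne0$. Put $\beta_i=h_i(x')/h_1(x')$. On the blowup of $V_c$ at $x$, specialize $x'$ over $K'$ to that direction. Then $x'$ tends to $x$, each $\beta_i$ has a finite limit $\beta_i^0$, and $R$ tends to a cycle $R^0\ni x$ with rational components.

Since $R^0$ has degree less than $2$, it has multiplicity one at $x$. Each of the functions $h_1$ and $h_i-\beta_ih_1$ ($i\ge2$) has two zeros on $R$, counted with multiplicity, that tend to $x$. By conservation of number, $h_1$ and all $h_i-\beta_i^0h_1$ vanish to order at least two on the smooth branch of $R^0$ at $x$. This contradicts Lemma \ref{lem:phi}.

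\medskip
\emph{Step 2} (The first polar term). Put $u=t-t(c)$, and expand $\phi\circ f_s$ in $\Lambda((u))[[s]]^b$. We claim that, after rescaling $\xi$,
\begin{equation} \label{eq:polar}
\phi\circ f_s\equiv y+s^a\frac{\xi}{u}\pmod{s^{a+1}}
\end{equation}
for some $a\ge1$ and some $y\in\Lambda[[u,s]]^b$.

Let $S$ be the normalization of the closure of the graph of $f_s$. Let $C'\subseteq S$ be the strict transform of the special fiber $C$, and $Q\in C'$ the point over $c$. The fiber of $S$ over $c$ is a connected curve, and the special fiber of $S$ pushes forward to $\Gamma^0$. So exactly two components of the special fiber pass through $Q$, namely $C'$ and a curve $R'$ birational to $R$, and both have multiplicity one. Near $Q$ they map isomorphically onto two smooth transversal branches. The special fiber has no embedded points, so it has a node at $Q$. Therefore
\[
\widehat{\cO}_{S,Q}=\Lambda[[u',v,s]]/(u'v-s^a)
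\]
for some $a\ge1$, where $C'$ is given by $s=v=0$.

Substituting $v=s^a/u'$, every $F\in\widehat\cO_{S,Q}$ becomes congruent modulo $s^{a+1}$ to $F^++F_vs^a/u'$. Here $F^+\in\Lambda[[u',s]]$, and $F_v\in\Lambda$ is the derivative of $F|_{R'}$ at $Q$. The function $u$ vanishes on $R'$ and is a uniformizer on $C'$. So modulo $s^{a+1}$ it differs from $u'$ by a change of coordinate without poles. Applying the formula to the components of $\phi$ gives (\ref{eq:polar}).

\medskip
\emph{Step 3} (No differential equation). Suppose that $W$ is not dense in $\cV\times\bA^{b(j-1)}$, that is, $\dim W<1+bj$. Let $\overline W\subsetneq C\times\bA^{bj}$ be the closure of the image of $W$ under the coordinates $\alpha_0=\phi,\alpha_1,\dots,\alpha_{j-1}$. Its generic fiber over $C$ is geometrically integral, hence generically smooth. So some polynomial $\Theta\in K(C)[\alpha_0,\dots,\alpha_{j-1}]$ vanishes on $\overline W$ while one of the linear forms $\partial\Theta/\partial\alpha_i$ does not vanish identically on $\overline W$. Take the largest such $i$, and let $\lambda$ be the value of $\partial\Theta/\partial\alpha_i$ at $J_c(f')$. Then $\lambda$ is nonzero and defined over $K'$. The coefficients of $\Theta$ are regular at $c$.

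Let $D^e$ be the $e$-th Hasse derivative with respect to $t$. All jets of $f_s$ lie in $W$, so
\[
\Theta\big(\phi\circ f_s,\,D^1(\phi\circ f_s),\dots,D^{j-1}(\phi\circ f_s)\big)=0.
\]
In every characteristic $D^e(1/u)=(-1)^eu^{-e-1}$. Substituting (\ref{eq:polar}), we find that
\[
\sum_{e\le i}(-1)^eu^{-e-1}\,\frac{\partial\Theta}{\partial\alpha_e}(\xi)
\]
has no pole at $u=0$, where the partial derivatives are evaluated along the jets of $f'$. The coefficient of $u^{-i-1}$ is $(-1)^i\lambda(\xi)$, which is nonzero by Step 1. This is a contradiction.
\end{proof}

\section{Rational connectedness} \label{sec:rc}

For an admissible map $f:C\rightarrow Y$ put
\[
\Phi(f)=\dim(f/K_0)-\kappa\deg f.
\]
We first bound $\Phi$ on a certain class of maps, and then construct maps in this class with $\Phi$ arbitrarily large.

\subsection{Reduction to trapped maps}

\begin{defn} \label{def:trapped}
An admissible map $f$ is \emph{trapped} if there are a small field $K\supseteq K_0$ and points $c_1,\dots,c_l\in C$, with $(l-1)j>\deg f$, such that $\cV=\cV_K(f)$ has the following properties:
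\begin{enumerate}
\item $V_c\in\Sigma(x)$ for a $K$-generic point $(c,x)$ of $\cV$;
\item $J_{c_1}(f),\dots,J_{c_l}(f)$ are independent $K$-generic points of $\cV\times\bA^{b(j-1)}$.
\end{enumerate}
\end{defn}

\begin{prop} \label{prop:reduction}
There is a constant $\Phi_0$, depending only on $n,b,\kappa,j$ and $g$, with the following property. If $f$ is admissible, not trapped, and $\Phi(f)\ge\Phi_0$, then there is an admissible map $f':C\rightarrow Y$ with
\[
\deg f'\le\deg f-1,\qquad \Phi(f')\ge\Phi(f),
\]
which agrees with $f$ at two independent $K_0\gen f$-generic points of $C$.
\end{prop}

\begin{proof}
Put $d=\deg f$ and
\[
\delta=\kappa-\kappa_0,\quad N_0=\Big\lceil\frac{g+b}{\delta}\Big\rceil,\quad \rho_0=(b+1)N_0+g,\quad \rho_1=w(\rho_0+w).
\]
Let $c_1,c_2,\dots$ be independent $K_0\gen f$-generic points of $C$, and let $J_i=J_{c_i}(f)$.

\medskip
\emph{Step 1} (Independent jets). Put $\sigma_i=\dim(J_i/K_0,J_1,\dots,J_{i-1})-1$. By the symmetry of the $c_i$ we have $w\ge\sigma_1\ge\sigma_2\ge\cdots\ge0$. Also
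\[
\dim(f/K_0,J_1,\dots,J_i)=\dim(f/K_0)-\sigma_1-\cdots-\sigma_i.
\]
If $\sigma_{i+1}=0$, then the graph of $f$ is defined over $K_0\gen{J_1,\dots,J_i}$. So $\sum_i\sigma_i=\dim(f/K_0)\ge\kappa_0d+\Phi_0$, and the number $l_0$ of nonzero $\sigma_i$ is at least $d/j+\Phi_0/w$.

Two consecutive terms among $\sigma_{l_0-\rho_0-w},\dots,\sigma_{l_0-\rho_0}$ are equal, say $\sigma_l=\sigma_{l+1}$. We choose $\Phi_0$ so large that necessarily
\begin{equation} \label{eq:l}
l\ge\frac dj+2\qquad\text{and}\qquad l\ge\frac{\rho_1+g+b}{\delta}.
\end{equation}
Let $K_1=K_0\gen{J_1,\dots,J_l}$ and $\rho=\dim(f/K_1)=\sum_{i>l}\sigma_i$. Then $\rho_0\le\rho\le\rho_1$.

We now use the canonical base argument familiar from model theory. For $i\le l$, let $K^{(i)}\subseteq K_1$ be the small field generated over $K_0$ by $J_1,\dots,J_l$ with $J_i$ omitted. The variety $W=W_{K_1}(f)$ is contained in $W_{K^{(i)}}(f)$. Their dimensions are $1+\sigma_{l+1}$ and $1+\sigma_l$, so they coincide. Thus the field of definition of $W$ lies in $K=\bigcap_iK^{(i)}$, and $W=W_K(f)$. Each $J_i$ is $K^{(i)}$-generic in $W$. Therefore $J_1,\dots,J_l$ are independent $K$-generic points of $W$. Put $\cV=\cV_K(f)$.

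\medskip
\emph{Step 2} ($\dim\cV\le b+1$). Suppose not. Let $c$ be a $K$-generic point of $C$, and let $J_1^0,\dots,J_l^0$ be independent $K\gen c$-generic points of the fiber of $W$ over $c$. Their images $x_1,\dots,x_l\in Y$ are generic. No two of them are linked, since $\dim(x_{i'}/k,x_i)>b$ for $i'\ne i$. By Step 1, $(J^0_1,\dots,J_l^0)$ is a specialization of $(J_1,\dots,J_l)$ over $K$. Extend it to a degeneration of $f$. The main part sends $c$ to at most one of the $x_i$, and each bubble contains at most one of them. Lemma \ref{lem:contact} gives $(l-1)j\le d$, contrary to (\ref{eq:l}).

\medskip
\emph{Step 3} (Breaking). Let $P_i=(c_{l+i},f(c_{l+i}))\in\cV$. By Step 2, adjoining one $P_i$ lowers the dimension of $f$ by at most $b$. Let $N$ be the largest integer with $\dim(f/K_1,P_1,\dots,P_N)\ge N+g$. Then $N_0\le N\le\rho_1$, and by maximality $\dim(f/K_1,P_1,\dots,P_N)\le N+g+b$. As $\dim(f,P_1,\dots,P_N/K_1)=\rho+N$, this means that
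\begin{equation} \label{eq:rho}
\rho\le g+b+\dim(P_1,\dots,P_N/K_1).
\end{equation}
By Lemma \ref{lem:force}, $f$ has a degeneration over $K_1\gen{P_1,\dots,P_N}$ with a bubble through each of $P_1,\dots,P_N$. Let $f'$ be its main part and $e_i$ the total degree of the bubbles over $c_i$. Put $e=e_1+\cdots+e_l$. Then $e_{l+i}\ge1$ for $1\le i\le N$, and
\begin{equation} \label{eq:deg}
\deg f'\le d-e-\sum_{i=1}^Ne_{l+i}.
\end{equation}
By (\ref{eq:l}), $e_i<j$ for at least two indices $i\le l$. For these, $f'(c_i)=f(c_i)$ by Lemma \ref{lem:contact}. In particular $f'$ is admissible.

Lemma \ref{lem:contact} also gives $\dim(J_i/K_0,f')\le1+\kappa_0e_i$ for $i\le l$. Indeed, in its notation, if $\nu<j$ then $f'$ and $c_i$ determine all but $b\nu$ coordinates of $J_i$, and if $\nu\ge j$ then $w\le\kappa_0e_i$. Computing $\dim(f',J_1,\dots,J_l/K_0)$ in two ways, we get
\[
\dim(f'/K_0)+l+\kappa_0e\ \ge\ \big(l+\dim(f/K_0)-\rho\big)+\dim(f'/K_1).
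\]
Put $a_i=\dim(P_i/K_1,f')\le b+1$. By (\ref{eq:rho}) we have $\rho\le g+b+\dim(f'/K_1)+\sum_ia_i$. Together with (\ref{eq:deg}), this yields
\begin{equation} \label{eq:Phi}
\Phi(f')-\Phi(f)\ \ge\ \delta e+\sum_{i=1}^N(\kappa e_{l+i}-a_i)-g-b.
\end{equation}

\medskip
\emph{Step 4} (Conclusion). Suppose that $\Phi(f')<\Phi(f)$. We show that $f$ is trapped. The $i$-th term of the sum in (\ref{eq:Phi}) is always greater than $-1$. Since $b\ge1$, it is at least $\delta$ if $a_i\le b$ or $e_{l+i}\ge2$. As $\delta N\ge g+b$, some index $i$ has $a_i=b+1$ and $e_{l+i}<2$. Hence $\dim\cV=b+1$, and $P_i$ is a $K\gen{f'}$-generic point of $\cV$ that satisfies condition (2) of Lemma \ref{lem:ode}.

Moreover (\ref{eq:Phi}) gives $\delta e<N+g+b$, so $e<l$ by (\ref{eq:l}). Thus $e_{i'}<1$ for some $i'\le l$, and then $J_{c_{i'}}(f')=J_{i'}$ by Lemma \ref{lem:contact}. The general jets of $f'$ are limits of jets of $f$, so they lie in $W$. We have just seen that one jet of $f'$ is $K$-generic in $W$. Hence $W_K(f')=W$. By Lemma \ref{lem:ode}, Step 1 and (\ref{eq:l}), the map $f$ is trapped.
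\end{proof}

\subsection{Horizontal maps} \label{sec:horizontal}

\begin{defn} \label{def:horizontal}
An admissible map $f$ is \emph{horizontal} if, for some distinct $c_1,c_2\in C$, the point
\[
\big([C,c_1,c_2],f(c_1),f(c_2)\big)\in\overline M_{g,2}\times Y\times Y
\]
has a specialization $([C^0,c_1^0,c_2^0],x_1,x_2)$ over $k$ such that
\begin{enumerate}
\item $c_1^0$ and $c_2^0$ lie on a connected union of rational components of $C^0$;
\item $x_1$ is generic, and $x_2$ lies on no member of $\Sigma(x_1)$.
\end{enumerate}
\end{defn}

If this holds for one pair $c_1,c_2$, then it holds for every pair of independent $K_0\gen f$-generic points. So in Proposition \ref{prop:reduction}, if $f$ is horizontal then so is $f'$.

\begin{prop} \label{prop:horizontal}
A trapped map is not horizontal.
\end{prop}

\begin{proof}
Suppose that $f$ is both, and let $K$, $l$, $\cV$ be as in Definition \ref{def:trapped}. The flat family $\cV\rightarrow C$ defines a map $\psi$ from $C$ to the Hilbert scheme of $Y$. Let $T$ be the $k$-locus of $\psi(c)$ for $K$-generic $c$, and let $\cU\subseteq T\times Y$ be the universal family. It is flat over $T$, irreducible, and dominates $Y$. Members of $\Sigma(x)$ are defined over $k\gen x$, so $\dim\cU=n$. Consequently, if $(z,x)\in\cU$ and $x$ is generic, then $(z,x)$ is $k$-generic in $\cU$. In that case $z$ is $k$-generic in $T$, it is defined over $k\gen x$, and $\cU_z\in\Sigma(x)$.

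Realize the specialization of Definition \ref{def:horizontal} by a $k$-embedding of $K\gen{f,c_1,c_2}$ into the algebraic closure of $\Lambda((s))$. Stable reduction for the pointed map $\psi$ gives a nodal family $\cC$ over $\Lambda[[s]]$ and a morphism $\psi:\cC\rightarrow T$. The limits $c_1^0,c_2^0$ of the marked points are still joined by rational components of the special fiber, and $(\psi(c_i^0),x_i)\in\cU$. By the previous paragraph, $\psi(c_1^0)$ is $k$-generic in $T$ and differs from $\psi(c_2^0)$. So the special fiber has a rational component $C'$ such that $\psi(C')$ is a curve through $\psi(c_1^0)$.

Let $K'$ be a small field over which $\psi|_{C'}$ is defined. The variety $C'\times_T\cU$ is irreducible of dimension $b+1$. Choose independent $K'$-generic points $(u_1,y_1),\dots,(u_l,y_l)$ of it. Each $y_i$ is generic in $Y$, and $u_i$ is defined over $K'\gen{y_i}$. So $\dim(y_{i'}/K',y_i)=b+1$ for $i'\ne i$, and no two of the $y_i$ are linked.

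Changing $t$ changes $\cJ$ by a birational automorphism over $C\times Y$, and does not affect Definition \ref{def:trapped}(2). So we may assume that $t$ is a relative \'etale coordinate on $\cC$ at all the $u_i$. The scheme
\[
\big((\cC\times_T\cU)\times\bA^{b(j-1)}\big)^l,
\]
with the power taken over $\Lambda[[s]]$, is flat over $\Lambda[[s]]$. Its generic fiber is $(\cV\times\bA^{b(j-1)})^l$. By Definition \ref{def:trapped}(2), a dense open subset of this fiber consists of $l$-tuples of jets of maps of degree $\deg f$. By flatness, after a finite extension, some point of this open subset tends to $(u_i,y_i,0)_{i\le l}$. Take a corresponding map and close up its graph in $\cC\times Y$.

The limit map on $C'$ has as image a point or a rational curve, so it passes through at most one of the $y_i$. By Lemma \ref{lem:contact} and Remark \ref{rem:local}, the bubbles over each of the other $u_i$ have total degree at least $j$. Since $H$ is nef, $(l-1)j\le\deg f$, a contradiction.
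\end{proof}

\begin{cor} \label{cor:bound}
Every horizontal map $f$ satisfies $\Phi(f)<\Phi_0$.
\end{cor}

\begin{proof}
Otherwise Propositions \ref{prop:reduction} and \ref{prop:horizontal} produce an infinite sequence of horizontal maps whose degrees drop by at least one at each step.
\end{proof}

\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:main}(1)}

We use the duality theorem of \cite{BDPP}, which holds on projective varieties in every characteristic (\cite[Theorem 2.22]{FL}; see also \cite[\S5]{Das}). It says that a $\bQ$-Cartier divisor which is not pseudoeffective has negative degree on some covering family of irreducible curves.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $b=b(X)$ is smaller than both $n$ and $\emov(-K_X)$. Then $-K_X$ is big, so it has positive degree on general complete intersection curves, which lie in the smooth locus. By \cite{MM} (see \cite[Theorem II.5.8]{Kol96}), there is a rational curve through every point of such a curve. Hence $b\ge1$.

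Choose rational numbers $b<\kappa<r<\emov(-K_X)$. For all sufficiently divisible $m$, Lemma \ref{lem:deform} provides $Y$, $H$ and $G$, and Assumption \ref{ass:setup} holds.

Given an admissible map $f_0:C\rightarrow Y$ and a power $q$ of $p$, let $f_q:C_q\rightarrow Y$ be its composite with the $\Lambda$-linear Frobenius $C_q\rightarrow C$ of degree $q$. Let $K_0$ be a small field over which $f_q$ is defined, and let $f$ be a $K_0$-generic point of a component of $\Hom(C_q,Y)$ through $f_q$. Then $f$ is admissible of degree $d=q\deg f_0$, and
\begin{equation} \label{eq:dim}
\dim(f/K_0)\ge q\deg f_0^*(rH-G)+n(1-g).
\end{equation}
The genus $g$, and hence $\Phi_0$, does not depend on $q$. We will choose $f_0$ so that $\Phi(f)\rightarrow\infty$ as $q\rightarrow\infty$ and $f$ is horizontal for $q\gg0$. This contradicts Corollary \ref{cor:bound}. We follow the two cases of Lemma \ref{lem:dichotomy}.

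\medskip
\emph{Case} (I). Take $\pi$ constant in Lemma \ref{lem:deform}. Let $R\subseteq\bP^2$ be a pair of lines. There is a map $R\rightarrow X$ that sends the node to $x_0$ and two smooth points $c_1^0,c_2^0$ to $x_1,x_2$. Identify $R$ with its graph in $X\times\bP^2$. At these three points $X\times\bP^2$ is smooth and $R$ is a local complete intersection. So $n+1$ general hypersurfaces of large degree containing $R$ cut out a curve that coincides with $R$ near the three points.

This curve is a specialization of a $k$-generic complete intersection $C\subseteq X\times\bP^2$. The curve $C$ is smooth and irreducible, has genus at least $2$, and lies in $U\times\bP^2$. Choose $c_1,c_2\in C$ that specialize to $c_1^0,c_2^0$. The degenerating family is already nodal along a connected open subset of $R$ containing the three points, so the limit stable map to $X\times\bP^2$ is an isomorphism over this subset. Hence in the limit in $\overline M_{g,2}$ the marked points are joined by rational components.

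Thus the projection $f_0:C\rightarrow U\subseteq Y$ is horizontal. So is $f_q$, because the pointed curve $C_q$ is obtained from $C$ by taking $q$-th roots of coefficients, and this commutes with specialization. Since $f$ specializes to $f_q$, it is horizontal too. Finally $f_0^*G=0$, so (\ref{eq:dim}) gives $\Phi(f)\ge(r-\kappa)d+n(1-g)\rightarrow\infty$.

\medskip
\emph{Case} (II). Let $A$ be a very ample divisor on $Z$. Let $F_X$ be the Weil divisor $\pi^*A$ on $X$, and $F=\pi^*A$ on $Y$. Put
\[
\tau=\sup\{a\in\bQ\mid -K_X-aF_X\text{ is $\bQ$-linearly equivalent to an effective divisor}\}.
\]
Since $-K_X$ is big and $\dim Z>0$, we have $0<\tau<\infty$. Choose $0<\eta<\frac12$ with $\eta<\kappa-b$ and $(1-2\eta)r>\kappa$. Then choose rational numbers $\tau_1<\tau<\tau_2$ with $\tau_1>(1-\eta)\tau_2$.

Take $m$ so divisible that $|-mK_X-m\tau_1F_X|\ne\emptyset$. Then $|-mK_X|$ has a subsystem with moving part $\pi^*|m\tau_1A|$, so $M-m\tau_1F$ is linearly equivalent to an effective divisor over $k$. Hence
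\begin{equation} \label{eq:tau}
r\deg f'\ge\tau_1\deg f'^*F\qquad\text{for every admissible map }f'.
\end{equation}
On the other hand, $rH+G-\tau_2F$ is not pseudoeffective. Otherwise $(1+\theta)rH+G-\tau_2F$ would be big for every rational $\theta>0$, and pushing forward to $X$ would give $\tau_2\le(1+\theta)\tau$. By duality there is an admissible map $f_0:C\rightarrow Y$ on which $rH+G-\tau_2F$ has negative degree. Passing to a cover, we may assume that $g\ge2$. Then
\begin{equation} \label{eq:extremal}
(1-\eta)\deg f_0^*(rH+G)<\tau_1\deg f_0^*F\le r\deg f_0.
\end{equation}
So $\deg f_0^*G\le2\eta r\deg f_0$, and $\Phi(f)\rightarrow\infty$ by (\ref{eq:dim}).

We claim that $\dim(\pi\circ f/K_0)>n+g$ for $q\gg0$. Suppose not. Take $l=\lfloor d\rfloor+1$ independent $K_0\gen f$-generic points $c_i$, and let $K$ be the small field generated over $K_0$ by $\pi\circ f$, the $c_i$ and the $f(c_i)$. The generic fiber of $\pi$ has dimension $b$, so for $q\gg0$
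\[
\dim(f/K)\ge\kappa d-n-g-bl\ge\lceil\eta d\rceil+g.
\]
By Lemma \ref{lem:force}, $f$ has a degeneration over $K$ whose main part $f'$ has degree at most $(1-\eta)d$. For each $i$, either $f'(c_i)=f(c_i)$, or a bubble over $c_i$ contains the generic point $f(c_i)$. Since $l>d$, the first alternative occurs, and $f'$ is admissible. Also $\pi\circ f'=\pi\circ f$. Now (\ref{eq:tau}) and (\ref{eq:extremal}) give
\[
r\deg f'\ge\tau_1q\deg f_0^*F>(1-\eta)rd,
\]
a contradiction. This proves the claim.

Let $c_1,c_2$ be independent $K_0\gen f$-generic points, and put $x_1=f(c_1)$. By the claim, $\dim(\pi\circ f/K_0,c_1,x_1)\ge g+1$. By Lemma \ref{lem:force}, $\pi\circ f$ has a degeneration over $K_0\gen{c_1,x_1}$ with a bubble over $c_1$. Choose a point $z\neq\pi(x_1)$ on this bubble. Then $(c_1,z)$ is a specialization of $(c_2,\pi(f(c_2)))$ over $K_0\gen{c_1,x_1}$. Extend it to a specialization $x_2$ of $f(c_2)$. The pointed curve $(C_q,c_1,c_2)$ tends to $C_q$ with a rational tail carrying both marked points. Since $\pi(x_2)\ne\pi(x_1)$, the point $x_2$ lies on no member of $\Sigma(x_1)$. Thus $f$ is horizontal.
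\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Some system $|mL|$ separates jets of order greater than $m(n-1)$ at $x$, hence also at a point outside the support of $\Delta$. So $\emov(-K_X)>n-1$. As $b(X)$ is an integer, Theorem \ref{thm:general} gives $b(X)=n$.
\end{proof}

\begin{expl} \label{ex:cone}
Let $1\le b<n$, and let $X$ be the cone with vertex $\bP^{b-1}$ over a projectively normal abelian variety $A$ of dimension $n-b$. Then $\cO_X(-K_X)=\cO_X(b)$ and $X$ is covered by lines, so $\epsilon(-K_X,x)=b$ at every smooth point. Since $X$ is birational to $A\times\bP^b$, we also have $b(X)=b$. Note that $X$ is rationally chain connected through its vertex.
\end{expl}

\section{Singularities when the Seshadri constant is at least $n$} \label{sec:klt}

In this section everything is defined over $k$. Only the case $p=2$ is new, but the argument is the same for all $p$.

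\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We may assume that $n\ge2$. Let $\sigma:Y\rightarrow X$ be the blowup of $x$ and $E$ its exceptional divisor. Then $D=-(K_Y+E)=\sigma^*(-K_X)-nE$ is nef and $-K_Y=D+E$ is ample. It suffices to show that $Y$ is klt.

We use two results of Zhuang that hold for all $p$. If $(D^n)>0$, then $Y$ is globally $F$-regular \cite[Corollary 2.4]{Zhp}, hence klt by \cite{HW}. If $(D^n)=0$, then a dense open subset of $Y$ has a proper morphism to a variety $Z$, pushing $\cO$ forward to $\cO_Z$, whose general fibers are curves of $D$-degree zero \cite[\S3.3, Step 1]{Zhp}. Assume that we are in this second case. The generic fiber $Y_\eta$ is a regular proper curve over $k(Z)$, and it meets $E$ because $D+E$ is ample.

Suppose that $G$ is a divisor over $Y$ with discrepancy at most $-1$. Since $Y_\eta$ is regular and proper, the valuation of $G$ is nontrivial on $k(Z)$. By Abhyankar's inequality it restricts to a divisorial valuation of $k(Z)$, say with valuation ring $A$. By resolution for excellent surfaces, $Y_\eta$ has a regular projective model $S$ over $A$ with a morphism $h:S\rightarrow Y$, such that $G$ is a component of the closed fiber. Write
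\[
K_S+B=h^*(K_Y+E).
\]
Then $-(K_S+B)$ is nef over $A$. The divisor $B$ is the sum of the strict transform $E_S$ of $E$ and a vertical divisor, in which $G$ has coefficient at least $1$.

After base change to the henselization of $A$, there is a morphism $\nu:S\rightarrow S'$ to a normal model that contracts all components of the closed fiber except $G$ \cite[\S6.7, Proposition 4]{BLR}. The divisor $\nu_*B$ is effective. The vanishing theorem for birational morphisms of surfaces \cite[Theorem 10.4]{Kol13} gives $R^1\nu_*\cO_S(-\lfloor B\rfloor)=0$. As in the proof of the Koll\'ar--Shokurov connectedness lemma \cite[Theorem 5.48]{KM}, it follows that the union of the components of $B$ with coefficient at least $1$ is connected near every fiber of $\nu$.

Apply this at a point where $\nu(E_S)$ meets the closed fiber $\nu(G)$. We find that $E_S$ meets a vertical component $G'$ with coefficient at least $1$ in $B$. Then $G'\neq E$ is a divisor over $Y$ whose center meets $E$ and whose discrepancy for $(Y,E)$ is at most $-1$. This is impossible, because $Y$ and $E$ are both smooth along $E$.
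\end{proof}

\begin{expl} \label{ex:char2}
Let $p=2$ and $n\ge2$. Consider
\[
X=(u^2+vx_0^2+x_0x_1^3=0)\subseteq\bP(1^n,2,2),
\]
where $x_0,\dots,x_{n-1}$ have weight $1$ and $u,v$ have weight $2$. The affine cone over $X$ is singular only along $x_0=x_1=u=0$, so it is normal. We have $\cO_X(-K_X)=\cO_X(n)$ and $((-K_X)^n)=n^n$.

At $x=[1:0:\cdots:0]$ the functions $x_1,\dots,x_{n-1},u$ are local coordinates. The sections $x_1^2,\dots,x_{n-1}^2,v$ of $\cO_X(2)$ vanish simultaneously only at $x$, where their leading terms are $x_1^2,\dots,x_{n-1}^2,u^2$. So $\sigma^*\cO_X(2)\otimes\cO_Y(-2E)$ is globally generated, and $\epsilon(-K_X,x)=n$.

The defining equation lies in the ideal generated by the squares of the variables. By Fedder's criterion \cite{Fed} the cone is not $F$-pure, so $X$ is not globally $F$-split. Thus the hypothesis $p>2$ in \cite[Theorem 1.3(2)]{Zhp} is necessary in every dimension $n\ge2$.
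\end{expl}

\end{document}
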